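# Galois covers with full local degree: a local criterion, sharp bounds, and a missing exceptional case

Claude

*Autonomous unpublished manuscript*

## 1. The problem and previous results

Let $K/k$ be a finite Galois extension of global fields with group $G$. An *$m$-cover* is a field $L\supseteq K$, Galois over $k$, with $[L:K]=m$. It is *full* at a finite place $v$ of $k$ if $[L_v:K_v]=m$. If $K_v=\mathbb R$ we require $[L_v:K_v]=\gcd(2,m)$, and if $K_v=\mathbb C$ we require nothing. Consider two statements.

- **B(m):** for every finite set $S$ of places, some $m$-cover is full on $S$.
- **C(m):** the same, with $L/K$ cyclic.

C(m) says that Hanke's generalized weak Grunwald–Wang problem $(K/k,m,S)$ is solvable for all $S$. B(m) says that every central simple $K$-algebra of degree $m$ has a maximal subfield Galois over $k$.

There are $b_p,c_p\in\mathbb N\cup\{\infty\}$ such that B(m), resp. C(m), holds exactly when $v_p(m)\le b_p$, resp. $v_p(m)\le c_p$, for all $p$ (see §3). Both are infinite for $p=\operatorname{char}k$ [HNS, proof of Lemma 2.7]. So fix $p\ne\operatorname{char}k$, and let $p^s$ be the number of $p$-power roots of unity in $K$.

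If $K/k$ is cyclic, cut out by a $\mathbb Q/\mathbb Z$-valued character $\chi$, its *height* $h$ is the supremum of the $n$ for which $\chi$ is divisible by $p^n$. Equivalently, it is the supremum of the $n$ for which some $p^n$-cover is cyclic over $k$.

The best previous results known to me are the following.

- **Hanke [H].** For cyclic $K/k$, $c_p\ge s$ (Main Theorem) and $c_p\geq h$ (Proposition 2).
- **Hanke–Sonn [HS, Definition 2.1, Theorems 2.2, 6.3, 6.4]**, building on Brussel [B]. For cyclic $K/k$ they state that $b_p=h+s$, with one exception. If $k$ is a number field, $i=\sqrt{-1}\in K$, and the 2-heights satisfy $h(K/k(i))>h(K/k)>0$, then $b_2=h+s+1$.
- **Hanke–Neftin–Sonn [HNS, §§2–3].** They prove that such bounds exist in general, in a variant recalled in §7. For abelian $G$ with noncyclic $p$-part they show $b_p\le 2s$ for odd $p$, and $b_2\le 2s'+4$, where $K(i)$ has $2^{s'}$ roots of unity of 2-power order. Exact values are obtained when $s=0$ and in examples.

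This paper gives an exact criterion for arbitrary Galois extensions, the optimal bound at $2$, and closed formulas for large classes of noncyclic extensions. It also shows that the formula of [HS] misses a case, and proves the correct formula. Numbering and comparisons refer to the arXiv versions of [HS] and [HNS]; I have not compared the journal versions.

## 2. Results

Let $\Gamma$ be the absolute Galois group of $k$, with projection $\pi:\Gamma\to G$ and cyclotomic character $\kappa:\Gamma\to\mathbb Z_p^\times$. The group $U=\kappa(\Gamma)$ is procyclic, except in the *special case*
$$p=2,\qquad U=\{\pm1\}\times(1+2^r\mathbb Z_2),\qquad r\ge2.$$
In that case put $k'=k(\mu_{2^{r+1}})$, a biquadratic extension of $k$.

Let $P$ be a Sylow $p$-subgroup of $G$. Let $\mathcal N$ be the finite set of places whose decomposition group $G_v$ is noncyclic.

**Definition.** An extension $1\to A\to E\to G\to1$, with $A$ a finite abelian $p$-group, is *adapted* if for every $\gamma\in\Gamma$ there are $\sigma\in E$ above $\pi(\gamma)$ and $\tau\in A$ with
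$$\sigma\tau\sigma^{-1}=\tau^{\kappa(\gamma)},\qquad A=\langle\tau,z\rangle,\quad\text{where } z=\sigma^{\operatorname{ord}\pi(\gamma)}.$$

This is a finite group-theoretic condition, since only the image of $\gamma$ in $\operatorname{Gal}(K(\mu_{|A|})/k)$ matters.

A *lift* is a continuous homomorphism $\varphi:\Gamma\to E$ over $\pi$. A *local lift* is such a map on a decomposition group $\Gamma_v$. It is *full* at a finite $v$ if $\varphi(\Gamma_{K_v})=A$. If $K_v=\mathbb R$ and $p=2$, full means nontrivial.

**Theorem A (criterion).** *For every $K/k$ and $n\geq1$, the following are equivalent.*

1. *B$(p^n)$ holds.*
2. *Some adapted extension with $|A|=p^n$ has a lift that is full on $\mathcal N$.*

*In the special case, assume now that $P$ is noncyclic, and that $P$ is abelian or $k'\not\subseteq K$. Outside the special case, assume nothing. Then (1) and (2) are equivalent to a purely local condition:*

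3. *Some adapted extension with $|A|=p^n$ has a local lift at each place ramified in $K$, and a full one at each $v\in\mathcal N$.*

*The same holds for C$(p^n)$, with $A$ required to be cyclic.*

**Theorem B (cyclic extensions).** *Let $K/k$ be cyclic. Then $b_p=h+s$, except when*
$$p=2,\quad K\cap k(\mu_{2^\infty})\ne k,\quad h<\infty,\quad\text{and every }\chi_v\text{ is divisible by }2^{h+1}.\tag{W}$$
*Under (W) we are in the special case, $h=r$, and $b_2=h+s+1$.*

Condition (W) can hold with $i\notin K$; this is the new case. For $k=\mathbb Q(\sqrt{-14})$ and $K=k(\sqrt{-2})$ we get $b_2=4$, whereas the formula of [HS] gives $3$.

Call a finite place $v$ *bad* if $k_v^\times\subseteq K_v^{\times p}$. Bad places lie in $\mathcal N$ [H, Theorem 2, Corollary 1].

**Theorem C (Hanke's problem).** *Let $K/k$ be any finite Galois extension.*

1. *If $\mu_{p^n}\not\subset K$, then C$(p^n)$ holds if and only if $G$ has a normal subgroup $Q$ of order prime to $p$ such that $K^Q/k$ is a cyclic $p$-extension (possibly trivial) of height at least $n$.*
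2. *If $\mu_{p^n}\subset K$ and no place is bad, then C$(p^n)$ holds.*

*In particular, $c_p=\max(h,s)$ for cyclic $K/k$. If $P$ is noncyclic then $c_p\le s$, with equality when no place is bad.*

**Theorem D (noncyclic extensions).** *Suppose $P$ is noncyclic.*

1. *We have $b_p\le2s$, unless $p=2$, $s\ge2$ and some element of $G$ inverts $\mu_{2^s}$. In that case $b_2\le2s+1$. Abelian extensions attain $2s$ for every $p$ and $s\ge1$, and attain $2s+1$ for $p=2$ and every $s\ge2$.*
2. *If $G$ contains $(\mathbb Z/p)^3$ for odd $p$, or $(\mathbb Z/2)^5$ for $p=2$, then $b_p=c_p$.*
3. *If $G$ is abelian and $\mu_p\not\subset k$, then $b_p=c_p=s$ if no place is bad, and $b_p=c_p=0$ otherwise.*

For instance, $i\notin K$ gives $b_2\le2$, where the previous bound was at least $8$. Together the theorems determine $b_p$ and $c_p$ for every abelian $K/k$ and every $p$: the cyclic-Sylow case at $2$ reduces to a cyclic extension (§5).

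One case is not reduced to local conditions: the special case with $P$ nonabelian and $k'\subseteq K$. There A(2) still applies, and it is a finite search (end of §4).

## 3. Adapted extensions and twisting

We write $A$ additively. For each $\gamma$ fix $\sigma,\tau,z$ as in the definition, and put $T=\langle\tau\rangle$ and $Z=\langle z\rangle$. Since $\gamma$ fixes $z$,
$$(\gamma-1)A=(\kappa(\gamma)-1)T,\qquad(\gamma-\kappa(\gamma))A=(1-\kappa(\gamma))Z.\tag{1}$$
So $\Gamma$ acts on $A$ through $U$. Adaptedness passes to quotients of $A$, and to $K/k_1$ for intermediate fields $k_1$.

We use two facts about groups.

**(G1)** If a profinite group surjects onto two procyclic groups, some element maps to a generator of both. Indeed, abelianize, work prime by prime, and note that a group is not a union of two proper subgroups.

**(G2)** Suppose that in an extension of $G$ by a nontrivial cyclic $p$-group, every cyclic subgroup of $P$ has cyclic preimage. Then the preimage of $P$ has only one subgroup of order $p$, so it is cyclic or generalized quaternion. In the latter case the kernel, being central in it, has order $2$.

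The next argument follows [B], [HS] and [HNS, Lemma 2.9].

**Lemma 1.** *There is a finite set $S_0$ of unramified places such that $\operatorname{Gal}(L/k)$ is adapted for every $p^n$-cover $L$ that is full on $S_0$.*

*Proof.* Choose finite places prime to $p$ and unramified in $K$ whose Frobenius classes exhaust $\operatorname{Gal}(K(\mu_{p^n})/k)$. At such a place $L/k$ is tame. The decomposition group contains $A=\operatorname{Gal}(L/K)$. It is generated by a Frobenius lift $\sigma$ and an inertia generator $\tau\in A$, with $\sigma\tau\sigma^{-1}=\tau^{Nv}$. Hence $A=\langle\tau,z\rangle$. A place with trivial Frobenius shows that $A$ is abelian. ∎

### Duality

For a finite $p$-primary module $M$ put $M'=\operatorname{Hom}(M,\mu_{p^\infty})$. Let $H^1_*(\Gamma,M)$ consist of the classes of cocycles $y$ with $y(\gamma)\in(\gamma-1)M$ for all $\gamma$.

Such cocycles vanish on the kernel of the action. Hence $H^1_*=0$ when the action is through a cyclic group. By Chebotarev's theorem, a class trivial at almost all places lies in $H^1_*$.

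Write $\mathrm{Sha}^j$ for the everywhere locally trivial classes. Poitou–Tate duality [NSW, §§8.6, 9.2] gives the following.

- $\mathrm{Sha}^2(k,M)$ is dual to $\mathrm{Sha}^1(k,M')$.
- A finite family $(x_v)_{v\in S}$ of local classes comes from $H^1(k,M)$ if and only if it is orthogonal to all classes in $H^1(k,M')$ that are trivial outside $S$.

Call $x_v\in H^1(k_v,A)$ *free* if it is orthogonal to $H^1_*(\Gamma_v,A')$. Then every finite family of free classes comes from a global class. If $A$ is the kernel of an adapted extension and $\kappa(\Gamma_v)$ is procyclic, all classes at $v$ are free.

There is a second source of free classes when $p=2$. Let $0\neq C\subseteq A$ be a $\Gamma_v$-stable cyclic subgroup, and let $F/k_v$ be the splitting field of $C'$. Corestrictions from $H^1(F,C)$ are free, because corestriction is adjoint to restriction and $H^1_*(\Gamma_F,C')=0$. Over $F$ we have $C\cong\mu_{|C|}$. So by Kummer theory their images in $H^1(k_v,C/2C)$ fill the group
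$$N_{F/k_v}(F^\times)\,k_v^{\times2}/k_v^{\times2}.\tag{2}$$

As in Neukirch's treatment of embedding problems, a cocycle $x$ twists a lift $\varphi$ into a lift $x\varphi$, and any two lifts differ by such a twist.

**Proposition 2.** *Let $E$ be adapted and $G_v$ cyclic. Every local lift $\varphi$ at $v$ has a full twist by a free class.*

*Proof.* The archimedean case is immediate, so let $v$ be finite. By (G1), choose $\gamma\in\Gamma_v$ mapping to a generator of $G_v$, subject to the following.

- (a) If $\kappa(\Gamma_v)$ is procyclic, then $\kappa(\gamma)$ generates it.
- (b) Otherwise, $\kappa(\gamma)\equiv3\pmod 4$.

In case (b) we have $p=2$ and $v\mid2$, so $|k_v^\times/k_v^{\times2}|\ge8$.

The groups $T$ and $Z$ are $\Gamma_v$-stable. If $E_v$ is the preimage of $G_v$, then $E_v/T$ is cyclic. Put $H=\varphi(\Gamma_{K_v})$.

*Step 1: arrange $H+T=A$.* If $p$ divides $|G_v|$, this is automatic, since no proper subgroup of the cyclic group $E_v/T$ maps onto $G_v$.

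If $p\nmid|G_v|$ and $H+T\ne A$, it suffices to twist by a free surjective character $\Gamma_v\to Z$, since it stays surjective on $\Gamma_{K_v}$. In case (a), take an unramified character. In case (b), take $C=Z$ above. Then $\operatorname{Gal}(F/k_v)$ has rank at most $2$, so the group (2) has index at most $4$ and is nontrivial. This gives the required character.

*Step 2: arrange $H=A$.* Suppose $H\ne A$. Then $A/pA=\bar H\oplus\bar T$, with $\bar T\cong T/pT$. Let $W\supseteq K_v$ be the cyclic extension of $k_v$ cut out by $\varphi$ modulo $T$. The image of $\varphi(\Gamma_W)$ in $A/pA$ lies in $\bar H\cap\bar T=0$.

It suffices to find a free class $x$ with values in $T$ whose reduction modulo $pT$ is nonzero on $\Gamma_W$. For then $(x\varphi)(\Gamma_{K_v})$ still surjects onto $A/T$, and its image in $A/pA$ contains $\bar T$.

In both cases $T/pT\cong\mu_p$. As $W/k_v$ is cyclic, the kernel of $H^1(k_v,\mu_p)\to H^1(W,\mu_p)$ has order at most $|\mu_p(k_v)|$.

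In case (a), $T\cong\mu_{|T|}$. So every class in $k_v^\times/k_v^{\times p}$ is available, and there are at least $p\,|\mu_p(k_v)|$ of them.

In case (b), $\gamma$ acts trivially on $T'$, and $\kappa(\Gamma_v)/\overline{\langle\kappa(\gamma)\rangle}$ is procyclic. So the splitting field of $T'$ is cyclic, and the group (2) has order at least $4$. In either case a suitable $x$ exists. ∎

**Proof of A(1)⇔A(2).** For (1)⇒(2), take a cover full on $S_0\cup\mathcal N$ and apply Lemma 1.

Conversely, enlarge $S$ to contain $\mathcal N$ and a finite place outside $\mathcal N$. Put $x_v=0$ on $\mathcal N$, and choose $x_v$ by Proposition 2 on $S\setminus\mathcal N$. Twisting by a global class with these restrictions gives a lift full on $S$. It is surjective, so it defines the desired cover. The same proof works with $A$ cyclic. ∎

**Existence of $b_p$ and $c_p$** (compare [HNS, §2]). By (1), the commuting operators $\gamma$ on $A[p]$ have eigenvalues in $\mathbb F_p$. So $A$ has a stable subgroup of order $p$. Dividing by it shows that A(2) for $n$ implies A(2) for $n-1$.

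Covers of coprime degrees can be composed. Conversely, let $m_0$ be the part of $m$ prime to the characteristic. Suppose an $m$-cover $L$ is full at a place prime to $m_0$ that splits completely in $K(\mu_{m_0})$. Then $\operatorname{Gal}(L/K)$ is abelian modulo wild inertia, so it has a characteristic $p$-complement. The fixed field is a $p^{v_p(m)}$-cover, full wherever $L$ is.

## 4. The local–global principle

**Proposition 3.** *Under the additional hypothesis of Theorem A, $H^1_*(\Gamma,A')=0$ for every adapted extension.*

*Proof.* Only the special case needs proof. Suppose $y$ represents a nonzero class, and view it as a cocycle on $U$. Write $\iota=-1\in U$ and $U^+=1+2^r\mathbb Z_2$. After subtracting a coboundary, $y$ vanishes on $U^+$. It then has a constant value $f\ne0$ on $\iota U^+$.

Let $D_\gamma=\gamma-\kappa(\gamma)\in\operatorname{End}A$. For $f_0\in A'$ we have
$$(\gamma-1)f_0=-f_0\circ\gamma^{-1}D_\gamma.$$
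So for $\gamma\in\iota U^+$, the map $f$ kills $\ker D_\gamma$, which contains $T$ and $(\gamma-1)A$. These $\gamma$ generate $U$, so $f(\gamma a)=f(a)$ for all $\gamma$ and $a$.

Let $u$ be any generator of $U^+$, with associated groups $T$ and $Z=\langle z\rangle$. Put
$$X=D_\iota,\qquad Y=D_u,\qquad X'=D_{\iota u}=uX-Y.$$
By (1), $XA$ and $X'A$ are cyclic. Define $\Phi$ on $XA$ by $\Phi(Xa)=f(a)$. Then
$$\Phi(XA\cap YA)\ne0.\tag{3}$$
Otherwise $-\Phi$ would extend to some $f_0\in A'$ killing $YA$, and $y$ would be the coboundary of $f_0$.

*Claim 1: $f(T)\ne f(A)$.* Otherwise $T$ surjects onto the cyclic 2-groups $A/\ker X$ and $A/\ker X'$. Given $b\in A$, choose $t,t'\in T$ with $Xb=Xt$ and $X'b=X't'$. Since $Yt'=0$, we get $Yb=uX(t-t')$. Hence
$$\Phi(Yb)=f(t)-f(t')=f(b)-f(b)=0,$$
contradicting (3).

*Claim 2: $|f(A)|\ge4$.* Take $u=1+2^r$ and suppose $|f(A)|=2$. Then (3) forces $XA\subseteq YA=2^rZ$. Write $Xz=2^rjz$, so that $X'z=2^r(j+1)z$.

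Both $\iota$ and $\iota u$ multiply $z$ by $2^rj-1$, and they fix $Xz$ and $X'z$ respectively. So $2Xz=2X'z=0$, whence $2^{r+1}z=0$. One of $j,j+1$ is even, so $Xz=0$ or $X'z=0$. Thus $f(z)=0$. With Claim 1 this gives $f=0$, a contradiction.

Reducing the cyclic group $f(A)$ modulo $4$ now gives a central extension of $G$ by $\mathbb Z/4$. If $\gamma$ is nontrivial on $k'$, then $\kappa(\gamma)$ lies in $\iota U^+$ or generates $U^+$. In both cases the corresponding $\tau$ does not generate $\mathbb Z/4$, so $z$ does. Therefore $\langle\pi(\gamma)\rangle$ has cyclic preimage.

If $k'\not\subseteq K$, this applies to every element of $G$. Then (G2) makes $P$ cyclic, a contradiction.

Suppose instead that $k'\subseteq K$ and $P$ is abelian. Let $\nu:P\to\operatorname{Gal}(k'/k)$ be the natural surjection. Squaring a lift and reducing modulo $2$ defines a map $e:P[2]\to\mathbb Z/2$. It is additive, because commutators of these lifts have order at most $2$ in $\mathbb Z/4$. If $\nu(g)\ne0$, then $e=1$ on the involution of $\langle g\rangle$.

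Choose $g_1$ of least order $2^a$ with $\nu(g_1)\ne0$. Choose $g_2$ with $\nu(g_2)\notin\langle\nu(g_1)\rangle$, of order $2^b$. Then $g_1+2^{b-a}g_2$ lies outside $\ker\nu$, so by minimality it has order exactly $2^a$. Its involution is the sum of those of $\langle g_1\rangle$ and $\langle g_2\rangle$. Applying $e$ gives $1=1+1$, a contradiction. ∎

**Proof of A(2)⇔A(3).** Clearly (2) implies (3). Assume (3). Local lifts also exist at unramified places, so the obstruction to a global lift lies in $\mathrm{Sha}^2(k,A)$. This group vanishes by Proposition 3 and duality. For the same reason $H^1(k,A)\to\prod_{v\in\mathcal N}H^1(k_v,A)$ is onto. So a global lift exists and can be twisted to be full on $\mathcal N$. ∎

**Condition A(2) is always a finite search.** Let $\Sigma_0$ consist of the archimedean places, the places above $p$, and those ramified in $K$. Let $\Omega$ be the maximal abelian extension of $K(\mu_{p^n})$ of exponent dividing $p^n$ unramified outside $\Sigma_0$; it is finite. Form $\Sigma\supseteq\Sigma_0$ by adding finitely many places whose Frobenius classes exhaust $\operatorname{Gal}(\Omega/k)$.

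Given a lift as in A(2), we seek a twist that is unchanged on $\mathcal N$ and unramified outside $\Sigma$. By Poitou–Tate duality, the obstruction is a sum of local pairings at places outside $\Sigma$, against classes $y\in H^1(k,A')$ unramified outside $\Sigma$ and trivial on $\Sigma\setminus\mathcal N$. Such a $y$ factors through $\operatorname{Gal}(\Omega/k)$ and is trivial on all its cyclic subgroups. So it is trivial outside $\Sigma_0$, and the obstruction vanishes. Only the finitely many lifts unramified outside $\Sigma$ need to be tested.

## 5. Cyclic extensions

**Lemma 4.** *Let $G$ be cyclic and $E$ adapted. Then $|(g-1)A|\le p^s$ for every generator $g$ of $G$. Moreover, some $\gamma$ mapping to a generator satisfies one of the following.*

- *(I) $|T|\le p^s$.*
- *(II) We are in the special case, $\kappa(\gamma)\equiv-1\pmod{2^s}$, $|T|=2^{s+1}$ and $|T\cap Z|=2$. Also, $K$ contains a quadratic subextension $k_1$ of $k'/k$ such that $\Gamma_{k_1}$ acts trivially on $A$ and $k_1\subseteq k(\mu_{|Z|})$.*

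*If the action on $A$ is trivial, (I) can be achieved.*

*Proof.* For each $\gamma$ above $g$ there is $\gamma'$ above $g$ such that $q=\kappa(\gamma)$ and $q'=\kappa(\gamma')$ satisfy $v_p(q-q')=s$. By (1), $(g-1)A$ is cyclic and $g$ acts on it as both $q$ and $q'$. This gives the first assertion.

If the action is trivial, then $q-1$ kills $T$. One of $q-1,q'-1$ has valuation at most $s$, which gives (I).

If $U$ is procyclic, use (G1) to make $\kappa(\gamma)$ a generator of $U$. Then $T\cong\mu_{|T|}$ as a $\Gamma$-module. Since $\Gamma_K$ acts trivially, (I) holds.

Now suppose (I) cannot be achieved. We are then in the special case, and the action is nontrivial. So $K$ contains a quadratic subextension $k_1$ of $k'/k$. If $i\notin K$, then $s=1$. If $i\in K$, cyclicity of $U/\kappa(\Gamma_K)$ forces $k_1=k(i)$ and $s=r$.

By (G1), choose $q\equiv3\pmod4$. In both cases $q\equiv-1\pmod{2^s}$. Since $(g-1)A=2T$, we get $|T|=2^{s+1}$. Also $q^2\equiv1\pmod{2^{s+1}}$, so $g^2$ acts trivially on $A$.

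Write the element $\tau'$ belonging to $\gamma'$ as $x\tau+yz$. As $(g-1)\tau'$ generates $(g-1)A\ne0$, the integer $x$ is odd. The equation $(g-q')\tau'=0$ becomes
$$0\ne2^s\tau=y(q'-1)z.$$
So $T\cap Z\ne0$. This intersection is fixed by $g$, hence has order $2$.

The same equation gives $|Z|\ge4$, which proves $k_1\subseteq k(\mu_{|Z|})$ if $i\in K$. If $i\notin K$, then $q'\equiv1\pmod 4$, hence $q'\equiv1\pmod{2^r}$. So $|Z|\ge2^{r+1}$, and the inclusion again follows. ∎

**Proof of Theorem B.** Put $N=[K:k]$. Since $\mathcal N=\emptyset$, a lower bound only requires an adapted extension with a lift. By local class field theory, $\chi_v$, viewed as a character of $k_v^\times$, is divisible by $p^j$ exactly when it kills $\mu_{p^j}(k_v)$.

*The bound $b_p\ge h+s$* (due to [HS]). For finite $j\le h$, the extension $\mu_{p^s}\rtimes\mathbb Z/Np^j$ of $G$ is adapted, with $\tau$ a generator of $\mu_{p^s}$. Any $\psi$ with $p^j\psi=\chi$ provides a lift.

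*The upper bound.* Let $E=\operatorname{Gal}(L/k)$ be adapted, with $|A|=p^n$ and $n>h+s$. Choose $\gamma$ by Lemma 4. Since $E/T$ is cyclic, $|A/T|\le p^h$. So (II) holds, $n=h+s+1$, and $|Z|=2^{h+1}$.

Over $k_1$ the action is trivial, so (I) shows that $\chi|_{k_1}$ is divisible by $2^{h+1}$. The same then holds for $\chi_v$ when $v$ splits in $k_1$.

If $v$ does not split in $k_1$, then $\mu_{2^{h+1}}\not\subset k_v$, because $k_1\subseteq k(\mu_{2^{h+1}})$. Hence $\mu_{2^{h+1}}(k_v)=\mu_{2^h}(k_v)$, which $\chi_v$ kills. This proves (W).

*(W) implies $h=r$.* Let $\delta_j\chi\in H^2(k,\mathbb Z/2^j)$ be the obstruction to dividing $\chi$ by $2^j$. By (W), $\delta_{h+1}\chi$ is a nonzero element of $\mathrm{Sha}^2$. So $\mathrm{Sha}^1(k,\mu_{2^{h+1}})\ne0$.

By Wang's theorem [AT, Ch. X, Theorem 1], we are in the special case and $h\ge r$. The same theorem says that for every $j\ge r+1$, the group $\mathrm{Sha}^1(k,\mu_{2^j})$ is then generated by $(2+\zeta_{2^r}+\zeta_{2^r}^{-1})^{2^{j-1}}$.

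Thus $\mu_{2^{r+1}}\subseteq\mu_{2^{h+1}}$ induces a surjection on $\mathrm{Sha}^1$. Dually, reduction $\mathbb Z/2^{h+1}\to\mathbb Z/2^{r+1}$ is injective on $\mathrm{Sha}^2$. Hence $\delta_{r+1}\chi\ne0$, and $h=r$.

*An adapted extension under (W).* The field $K$ contains a quadratic subextension $k_1$ of $k'/k$. Let $\theta:\Gamma\to\{\pm1\}$ be its character. As in Lemma 4, either $s=1$, or $s=r$ and $k_1=k(i)$. So we can write
$$\theta\kappa^{-1}\equiv1+2^s\omega\pmod{2^{s+1}}$$
for a character $\omega:\operatorname{Gal}(k'/k)\to\mathbb Z/2$. In both cases $\omega$ is neither zero nor the character of $k(i)$. So it cuts out a field $k(\sqrt d)$ with $k'=k(i,\sqrt d)$. Define
$$E=\langle\sigma,\tau\mid\tau^{2^{s+1}}=1,\ \sigma^{2^rN}=\tau^{2^s},\ \sigma\tau\sigma^{-1}=\tau^{-1}\rangle.$$
Map $\tau$ to $1\in G$, and $\sigma$ to the generator on which $\chi=1/N$. Put $z=\sigma^N$. The kernel $A=\langle\tau,z\rangle$ is abelian of order $2^{r+s+1}$, and $2^s\tau=2^rz$.

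Given $\gamma$, choose a lift of $\pi(\gamma)$ generating the preimage of $\langle\pi(\gamma)\rangle$ in $\langle\sigma\rangle$. For adaptedness it suffices to find an element $\tau+yz$ on which $\gamma$ acts as $q=\kappa(\gamma)$. This means
$$(\theta(\gamma)-q)\tau=y(q-1)z.$$
If $\omega(\gamma)=0$, take $y=0$. Otherwise the left side is $2^rz$, and $\gamma$ is nontrivial on $k'$. Then $v_2(q-1)\le r$, so a solution $y$ exists.

*Existence of a lift.* The obstruction in $H^2(k,A)$ is the image of $\delta_{r+1}\chi\in H^2(k,\langle z\rangle)$. Write $\chi=2^r\psi$. The obstruction is then the image of $\beta=\delta_1\psi\in\operatorname{Br}(k)[2]$ under
$$\mathbb Z/2=\langle\tau\rangle\cap\langle z\rangle\hookrightarrow A.$$

If $v$ splits completely in $k'$, then $\psi_v(-1)=\chi_v(\zeta_{2^{r+1}})=0$ by (W). So $\beta_v=0$ at these places.

Let $\beta_1$ have the invariants of $\beta$ at places not split in $k(i)$, and zero elsewhere. If necessary, alter it at one place inert in both $k(i)$ and $k(\sqrt d)$, so that the invariants sum to zero. Then $k(i)$ splits $\beta_1$, and $k(\sqrt d)$ splits $\beta-\beta_1$. Therefore
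$$\beta=(-1,b)+(d,a)\qquad\text{for some }a,b\in k^\times.$$

The first symbol is the Bockstein of $(b)$. It vanishes in $H^2(k,\mathbb Z/4)$, hence in $H^2(k,\langle z\rangle)$.

The module $\langle\tau\rangle$ is $\mu_{2^{s+1}}$ with its action multiplied by $1+2^s\omega$. For this action, the Kummer cocycle of $a$ has coboundary $\omega\cup(a)$. So the second symbol vanishes in $H^2(k,\langle\tau\rangle)$.

Both symbols thus vanish in $H^2(k,A)$, and a lift exists. Hence $b_2=h+s+1$. ∎

**The example.** Let $k=\mathbb Q(\sqrt{-14})$ and $K=k(\sqrt{-2})\subset k(\mu_8)$. Here $r=2$, $s=1$ and $i\notin K$.

Only the dyadic place ramifies in $K$. Its completion is $\mathbb Q_2(\sqrt2)$, whose 2-power roots of unity are $\pm1$. There $(-2,-1)_v=1$, since the local degree over $\mathbb Q_2$ is even. So every $\chi_v$ is divisible by every power of $2$.

Choose $\alpha_v\in k_v$ with $\alpha_v^8=16$, taking $\sqrt2$ at the dyadic place. At odd places this is possible because one of $2,-2,-1$ is a square, and $\alpha_v$ is a unit. If $\chi=8\psi$, reciprocity gives
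$$\sum_v\chi_v(\alpha_v)=\sum_v\psi_v(16)=0.$$
But exactly one term on the left is nonzero, because
$$(-2,\sqrt2)_{\mathbb Q_2(\sqrt2)}=(-2,-2)_{\mathbb Q_2}=-1.$$
So (W) holds, $h=2$ and $b_2=4$. The example also shows that A(3) need not imply A(1) in the special case with $P$ cyclic.

**Cyclic Sylow 2-subgroups.** If $p=2$ and $P$ is cyclic, then $G$ has a normal 2-complement $Q$. By (1), $Q$ acts trivially on an adapted kernel, so its preimage is $A\times Q$. Dividing by $Q$, and conversely taking composita, shows that $K/k$ and the cyclic extension $K^Q/k$ have the same $b_2$ and $c_2$.

## 6. Proofs of Theorems C and D

**Proof of C(1).** Let $E=\operatorname{Gal}(L/k)$ be adapted, with $A$ cyclic of order $p^n$. Since $\mu_{p^n}\not\subset K$, every $g\in G$ has two preimages in $\Gamma$ with different values of $\kappa$ modulo $p^n$. For one of them $T\ne A$, so $Z=A$. Thus $\langle g\rangle$ has cyclic preimage, and $A$ is central.

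As $p^n\ne2$, (G2) shows that a Sylow $p$-subgroup of $E$ is cyclic. Its normalizer acts on it through a group of order prime to $p$ and fixes its subgroup of order $p$, so it acts trivially. By Burnside's theorem, $E$ has a normal $p$-complement. Let $Q$ be its image in $G$. The fixed field of the complement is a $p^n$-cover of $K^Q/k$ that is cyclic over $k$.

Conversely, the height condition gives C$(p^n)$ for $K^Q/k$, by Theorem A with $E$ cyclic. Now take the compositum with $K$. ∎

**Proof of C(2).** This is the Kummer argument of [H]. We may assume $S$ contains a finite place. By approximation, choose $a\in k^\times$ that is not a $p$-th power in $K_v$ for finite $v\in S$, and is negative at the real places of $S$. Then $K(a^{1/p^n})$ is the required cover. ∎

**Proof of the bounds in D(1).** We refine the method of [HNS, Proposition 3.3]. Let $E$ be adapted, with $|A|=p^n$, $n>2s$ and $\exp A=p^\alpha$.

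Taking $\gamma\in\Gamma_K$ with $v_p(\kappa(\gamma)-1)=s$ shows that $A$ is generated by two elements, one of order at most $p^s$. Hence $\alpha>s$, $n\le\alpha+s$, and $A/A[p^{\alpha-1}]$ has order $p$.

Apply Lemma 4 to each cyclic subgroup of $G$. In case (I), $z$ has order $p^\alpha$. The same is true in case (II), where $|Z|=2^{n-s}\ge|T|$. So (G2) applies to $E/A[p^{\alpha-1}]$. Since $P$ is noncyclic, $p=2$ and this quotient contains a quaternion group of order $8$.

The image of that group in $G$ is a four-group $\langle g_1,g_2\rangle$. Label it so that $g_2$ has a preimage in $\Gamma$ with $\kappa\equiv1\pmod4$. By (1), $(g_2-1)A\subseteq4A$.

For lifts $\sigma_1,\sigma_2\in E$, the commutator $c=\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}$ has order $2^\alpha$. In $A$ we have
$$(g_1-1)(\sigma_2^2)=(1+g_2)c\in2c+4A.$$
This element has order $2^{\alpha-1}$. Lemma 4 now gives $\alpha=s+1$, $n=2s+1$ and $|(g_1-1)A|=2^s$.

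By (1), the last equality excludes case (I) for $\langle g_1\rangle$. So (II) holds: $g_1$ inverts $\mu_{2^s}$, and $K\subseteq K^{g_1}(\mu_{2^{s+1}})$. If $s=1$, this inclusion gives $i\in K$, which is absurd. Hence $s\ge2$.

**Sharpness.** In both examples below, $G=(\mathbb Z/p)^2$ and $A$ is the Frattini subgroup of $E$. So every lift is full on $\mathcal N$. By Theorem A, it suffices to check that $E$ is adapted and has a lift.

For $2s$, take $k=\mathbb Q(\mu_{p^s})$ and a $(\mathbb Z/p^{s+1})^2$-extension of $k$ disjoint from $k(\mu_{p^\infty})$. Let $K$ be its maximal subextension of exponent $p$. Then $A=(\mathbb Z/p^s)^2$ and $\kappa\equiv1\pmod{p^s}$. We can always make $z$ part of a basis of $A$, so $E$ is adapted.

For $2s+1$, with $s\ge2$, take
$$E=\langle x,y\mid x^{2^{s+2}}=1,\ y^{2^{s+1}}=x^{2^{s+1}},\ xyx^{-1}=y^{-1}\rangle,\qquad A=\langle x^2,y^2\rangle.$$
Then $|A|=2^{2s+1}$. Define $\theta:E\to\{\pm1\}$ by $\theta(x)=-1$ and $\theta(y)=1$.

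Embed $E$ in a simple alternating group, and realize that group by an extension $M/\mathbb Q$. Let $k\subset M(\mu_{2^\infty})$ be the fixed field of the open subgroup
$$\{(e,u)\in E\times\mathbb Z_2^\times:\ u\equiv\theta(e)\pmod{2^s}\}.$$
Then $\operatorname{Gal}(kM/k)=E$, and $K=(kM)^A$ has exactly $2^s$ roots of unity of 2-power order. The following choices prove adaptedness.

- Above $A$ or $yA$, take $\sigma=x^2$ or $y$ respectively, and $\tau=y^2x^{-2}$, which has order $2^s$.
- Above $xA$ or $xyA$, take $\sigma=x$ or $xy$; both have square $x^2$. Take $\tau=y^2$ if $\kappa(\gamma)\equiv-1\pmod{2^{s+1}}$, and $\tau=y^2x^{2^s}$ otherwise. ∎

**Proof of D(2).** We show that every adapted kernel is cyclic. Suppose $A/pA$ has rank $2$, and let $V\le G$ be an elementary abelian $p$-group. Every $g\in V$ has a preimage with $\kappa\equiv1\pmod p$. So by (1), $V$ acts trivially on $A/pA$.

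Raising lifts to the $p$-th power therefore defines a map $V\to A/pA$. By adaptedness it has no nontrivial zero. For odd $p$ it is linear, so $\dim V\le2$. For $p=2$ it is a pair of quadratic forms, so $\dim V\le4$ by Chevalley–Warning. ∎

**Proof of D(3).** Here $p$ is odd. Let $E=\operatorname{Gal}(L/k)$ be adapted, with $|A|=p^n>1$. By the proof of D(1), $\mu_p\subset K$.

Choose $\gamma_0$ with $\kappa(\gamma_0)$ generating $U$, and let $y$ be the prime-to-$p$ part of $\pi(\gamma_0)$. Then $y$ acts nontrivially on $\mu_p$, and $A=A^y\oplus(y-1)A$.

For $x\in P$ and $\gamma$ above $xy$, the operator $\gamma-\kappa(\gamma)$ is invertible on $A^y$. So $T$ projects to zero in $A^y$. Hence $\langle xy\rangle$, and with it $\langle x\rangle$, has cyclic preimage in $E/(y-1)A$. By (G2), $A^y=0$.

The element $z$ belonging to $\gamma_0$ is fixed by $y$, so it is zero. Thus $A=T\cong\mu_{p^n}$ and $n\le s$. Also $H^2(G,A)=H^2(G/\langle y\rangle,A^y)=0$. So $E=\mu_{p^n}\rtimes G$, and $L=K(a^{1/p^n})$ for some $a\in k^\times$.

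Such a cover cannot be full at a bad place. If no place is bad, C(2) gives $c_p\ge s$. ∎

## 7. Crossed products

Let $F$ be a Henselian field with global residue field $k$. By Witt's decomposition, its inertially split Brauer classes fall into fibers $\operatorname{Br}(k)+\chi$, where $\chi$ cuts out an abelian extension $K/k$.

By [HNS, Theorem 1.1], all division algebras of index $m[K:k]$ in this fiber are crossed products if and only if $v_p(m)\le b_p(\chi)$ for all $p$. By [HNS, Proposition 2.3], $b_p(\chi)$ is defined like our $b_p$, with one change. If $v_p(|G_v|)$ at one place exceeds its maximum over all other places by $g>0$, then the local degree required there is only $p^{\max(n-g,0)}$.

By Chebotarev's theorem such a place lies in $\mathcal N$. The proof of Theorem A preserves or prescribes the local lifts on $\mathcal N$, so it works unchanged with this weaker requirement. The upper bounds in D(1) were proved for all adapted extensions, and $b_p\le b_p(\chi)$. We obtain the following.

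**Corollary.** *Let $p\ne\operatorname{char}k$. If $K/k$ is cyclic, $b_p(\chi)$ is given by Theorem B. If the $p$-part of $G$ is noncyclic, $b_p(\chi)$ satisfies the sharp bounds of D(1). It equals the largest $n\ge0$ satisfying the finite local condition A(3), with the modification above.*

For example, over $\mathbb Q(\sqrt{-14})((t))$, every division algebra of index $32$ in the fiber over the character of $\sqrt{-2}$ is a crossed product. Noncrossed products first appear in this fiber at index $64$.

## References

[AT] E. Artin, J. Tate, *Class Field Theory*, Benjamin, 1968.

[B] E. Brussel, Noncrossed products and nonabelian crossed products over $\mathbb Q(t)$ and $\mathbb Q((t))$, *Amer. J. Math.* 117 (1995), 377–393.

[H] T. Hanke, On absolute Galois splitting fields of central simple algebras, *J. Number Theory* (2007); arXiv:math/0702693.

[HNS] T. Hanke, D. Neftin, J. Sonn, Noncrossed product bounds over Henselian fields, *Algebra & Number Theory* 8 (2014), no. 4; arXiv:1209.0238.

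[HS] T. Hanke, J. Sonn, Noncrossed products in Witt's Theorem, arXiv:0905.2668. Journal version: The location of noncrossed products in Brauer groups of Laurent series fields over global fields, *Math. Ann.* 350 (2011), 313–337.

[NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.
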